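# Scaling of the Cumulants of All Orders at the First-Order Transition of the Square Lattice Potts Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The energy and magnetization cumulants of all orders are bounded in both phases at the transition point of the $Q$-state Potts model on the square lattice, using a finite-lattice expansion on all length scales. The cumulant of order $a$ in the energy and $b$ in the magnetization is proved to be at most $C^n(n!)^2\xi^{3a/2+15b/8-2}$, where $n=a+b\ge2$ and $\xi$ is the correlation length, uniformly as $Q\to4_+$. The growth in $n$ is optimal, and the susceptibility and specific heat are of exact order $\xi^{7/4}$ and $\xi$. These exponents had been conjectured from series expansions.

## 1 Introduction

Series expansions have supplied much of what is known about the response functions of the square lattice Potts model at its first-order transition, $Q>4$. Arisue and Tabata [1] improved the finite-lattice method, carried the low-temperature series to order $z^{41}$ for $Q=5$–$50$, and estimated the specific heat and susceptibility at the transition point. Such estimates become difficult as $Q$ approaches 4, because the correlation length $\xi$ diverges.

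Using the large-$Q$ expansion, Bhattacharya, Lacaze and Morel [2] conjectured that the $n$th energy cumulant behaves as $\xi^{3n/2-2}$ for $Q\to4_+$. Arisue and Tabata [3] extended that expansion and found evidence for this law and for its magnetic counterpart $\xi^{15n/8-2}$. Delfino and Cardy [4] estimated the corresponding amplitude ratios by field theory.

On the rigorous side, Baxter's formulas for the first derivatives of the free energy [5] were recently proved by D'Alimonte [6], and $\xi$ was computed in [7]. Growth of the cumulants like $(n!)^2$ is known for first-order transitions in the perturbative regime [8]. Scaling relations and exponents have been obtained for $Q\le4$ [9, 10, 11].

In this paper we treat the cumulants of every order for all $Q>4$. We use the Fortuin–Kasteleyn (FK) representation, in which $Q$ is real. Put $\sqrt Q=2\cosh\lambda$ and $p=1-e^{-\beta_t}=\sqrt Q/(1+\sqrt Q)$. The ordered and disordered phases are the wired and free measures $\phi^1$ and $\phi^0$ on bond configurations $\omega$. The infinite cluster has colour 0, and each finite cluster has colour 0 independently with probability $1/Q$. Let $\eta_x$ be the indicator that the site $x$ has colour 0.

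We denote by $K_{a,b}$ the joint cumulant per site of order $a$ in $\sum\omega_e$ and $b$ in $\sum\eta_x$, in either phase. The sums run over a square whose size tends to infinity. The susceptibility of [1] is $\chi=K_{0,2}$. The variable conjugate to $\sum\omega_e$ is $\ln(e^\beta-1)$. The energy cumulant $F^{(n)}$ of [2, 3] is therefore $p^{-n}K_{n,0}$ plus a combination of the $K_{k,0}$, $k<n$, with bounded coefficients.

Fix any $Q_0>4$. Below, $c$ and $C$ are positive constants independent of $Q\in(4,Q_0]$, and $\asymp$ means equality up to such constants. We use the following exact results [6, 7] for $\xi$, the bond excess $m$ and the magnetization $M$:
$$
\begin{gathered}
\xi\asymp e^{\pi^2/2\lambda},\qquad M=\prod_{4\nmid k}(1-e^{-2k\lambda})\asymp\xi^{-1/8},\\
m\equiv\phi^1(\omega_e)-\tfrac12=\tfrac12P\tanh\tfrac\lambda2\asymp\xi^{-1/2},\qquad P=\prod_{k\ge1}\tanh^2k\lambda .
\end{gathered}\tag{1}
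$$

**Theorem.** *In both phases and for all $n=a+b\ge2$,*
$$|K_{a,b}|\le C^n(n!)^2\,\xi^{3a/2+15b/8-2}.\tag{2}$$
*At second order,*
$$\chi\asymp\xi^{7/4},\qquad K_{2,0}\asymp\xi .\tag{3}$$
*Moreover, for every $n\ge C$ there are orders $k,k'\in[n,Cn]$ such that*
$$|K_{k,0}|\ge c^k(k!)^2\xi^{3k/2-2},\qquad |K_{0,k'}|\ge c^{k'}(k'!)^2\xi^{15k'/8-2}.\tag{4}$$

In particular $|F^{(n)}|\le C_n\xi^{3n/2-2}$, and the specific heat $\beta_t^2F^{(2)}$ is of order $\xi$ as $Q\to4_+$. We do not prove a lower bound at every individual order, and we do not determine the amplitudes.

In section 2 we collect crossing estimates that are uniform in $Q$. In section 3 we bound the effect of a boundary at a distance smaller than $\xi$. The series that gives Eq. (2) is constructed in section 4, and the lower bounds are derived in section 5. Section 6 is a summary.

## 2 Crossing probabilities

Let $\Lambda_r(z)$ be the set of edges whose midpoints are within sup-distance $r$ of $z$, and write $\Lambda_r=\Lambda_r(0)$. We ignore the rounding of lengths. We use freely the FKG inequality, monotonicity in the boundary condition, and self-duality. The crossing arguments below follow [12], with the dependence on $\xi$ made explicit.

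Our starting point is the strip estimate of [12] and [13, Sect. 3.4]. Take a strip of height $n$, wired on one side and free on the other. Its middle third is crossed lengthwise over a distance $L\ge n$ with probability at least $e^{-CL/n}$, by open edges and likewise by dual edges. The constant depends on $Q$ only through $Q_0$. From this we deduce the following property.

**(R)** *A rectangle of bounded aspect ratio and size $O(\xi)$ is crossed lengthwise by an open path with probability at least $c$, whatever the configuration outside a proportionally larger rectangle. The same holds for dual paths.*

Let $\nu(n)$ be the decay rate in $L$ of the probability that the free rectangle $[0,L]\times[0,n]$ is crossed lengthwise. By supermultiplicativity, $\nu(n)$ decreases to a limit at most $1/\xi$.

Given the lowest crossing, the region above it has a wired floor. The strip estimate then gives a crossing above height $n/3$ at cost $e^{-CL/n}$. Given the edges above $n/3$, it gives a dual crossing between heights $n/9$ and $2n/9$ at the same cost. Above the lowest such dual crossing the measure is dominated by a free strip of height $8n/9$. Hence $\nu(8n/9)\le\nu(n)+C/n$, and so $\nu(n)\le1/\xi+C/n$.

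For $n=O(\xi)$, place $k$ rectangles of the given shape in the free strip, with gaps of length $2n$. For large $k$ they are all crossed with probability at least $c^k$. Given their edges, each of the two squares in each gap has a vertical dual crossing with conditional probability at least $c$, by self-duality. These dual crossings leave a measure dominated by $k$ independent free rectangles, each lengthened by $n$ at both ends. Taking the $k$th root proves (R).

Next, chain together reflected copies of the event $\Lambda_\xi\leftrightarrow\Lambda_\xi(z)$, with an open circuit at each junction. Letting the number of copies grow, (R) and the definition of $\xi$ show that this event has $\phi^0$-probability at most $Ce^{-|z|_\infty/\xi}$. Therefore
$$\phi^0(\Lambda_n\text{ meets an open cluster of diameter}\ge n)\le Ce^{-cn/\xi}.\tag{5}$$
The same holds for dual clusters under $\phi^1$.

Consider any monotone measure that satisfies (R) and in which a circuit of extremal edges screens its interior. At scales $O(\xi)$ it has three standard properties [10, 12]:

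- **(M1)** Conditioning outside $\Lambda_{2r}$ changes the probability of an event in $\Lambda_r$ by at most a constant factor.
- **(M2)** Two conditionings outside $\Lambda_R$ give laws in $\Lambda_r$ at total variation distance at most $C(r/R)^c$.
- **(M3)** The number of distinct clusters crossing an annulus or a rectangle has a geometric tail.

The first two follow by exploring a monotone coupling inwards until a screening circuit appears. The third follows by exploring the clusters one at a time.

We also use Theorem 1.3 of Aizenman and Burchard [14]. Its hypothesis is that $k$ well-separated thin cylinders are all traversed by curves of a random system with probability at most $C\rho^k$, for some $\rho<1$. This holds whenever the curves are blocked by circuits satisfying (R). Its conclusion is that, for some $\varepsilon\in(0,\frac12)$ and with probability at least $0.9$, every such curve of diameter at least $\xi$ in a box of size $O(\xi)$ meets at least $c(\xi/r)^{1+\varepsilon}$ grid squares of side $r$.

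Suppose the system is translation invariant and an unbounded curve meets $\Lambda_{C\xi}$ with probability at least $0.9$. Averaging over the squares gives
$$\mathrm{Prob}(\Lambda_r\text{ meets an unbounded curve})\ge c\,(r/\xi)^{1-\varepsilon},\qquad 1\le r=O(\xi).\tag{6}$$

Finally, let $L_z$ be the number of loops, that is, interfaces between clusters and dual clusters, surrounding $z$. Let $L_z^r$ count those inside $\Lambda_r(z)$. For any boundary condition outside $\Lambda_{2r}(z)$ and $r\le\xi$,
$$|\mathbb EL_z^r-\phi^1(L_z^r)|\le C,\qquad \phi^1(L_z-L_z^r)\le C\,(1+\ln(\xi/r)).\tag{7}$$
Indeed, the loops of each dyadic size $d\le\xi$ have a bounded second moment by (M3). By (M2) and the Schwarz inequality, their mean changes by at most $C(d/r)^c$. Sizes above $\xi$ are summable by Eq. (5).

## 3 Boundary effects

Let $u(r)$ be the mean of $\omega_e-\frac12$ in the wired box $\Lambda_r(e)$. A quarter turn about the midpoint of $e$ exchanges the two lattices and preserves this box. Hence the mean of $\omega_e$ is within $u(r)$ of $\frac12$ for every boundary condition. Let $\pi(r)$ be the probability that the centre of a wired box $\Lambda_r$ is connected to its boundary.

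We prove that, for some $\varepsilon\in(0,\frac12)$ and all $1\le r=O(\xi)$,
$$u(r)\le Cm\,(\xi/r)^{1-\varepsilon},\qquad \pi(r)\le CM\,(\xi/r)^{1-\varepsilon}.\tag{8}$$
What matters later is that the exponent is smaller than 1. By monotonicity we may take $r\le\xi$. The bounds are trivial for bounded $\xi$, so we may also assume that $\lambda$ is small.

For the second bound, join an arm from the origin to distance $r/2$ with an arm from $\Lambda_{r/4}$ to infinity by an open circuit. FKG, (R), (M1) and Eq. (6) give $M\ge c\pi(r)(r/\xi)^{1-\varepsilon}$. The first bound needs the six-vertex model, in which $m$ becomes an arm probability.

**Heights.** A height function $h$ is even on sites and odd on dual sites. It changes by $\pm1$ at each *corner* $(x,y)$, where $x$ is a site and $y$ an adjacent dual site. An edge is *flat* if its two sites have equal heights and so do its two dual sites. Each flat edge has weight $w=2\cosh(\lambda/2)$. This measure satisfies the FKG lattice condition in $h$ [16].

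Let $N_e$ be the average of $h(y)-h(x)$ over the four corners of $e$. It is $\pm1$ if $e$ is flat and 0 otherwise. In the Baxter–Kelland–Wu coupling [15, 16], $h$ is constant on clusters and dual clusters, and an edge has weight $e^{\lambda N_e/2}$ if open and $e^{-\lambda N_e/2}$ if closed. Given $\omega$, the height changes by independent steps $\pm1$ of mean $\tanh\lambda$ on entering each loop. Given $h$,
$$\mathbb E[2\omega_e-1\mid h]=D_e+\tanh(\lambda/2)N_e .\tag{9}$$
Here $D_e$ is $1$ if the dual heights of $e$ differ, $-1$ if its site heights differ, and 0 otherwise.

Under $\phi^1$, with the infinite cluster at height 0, the heights have a law $\mu$ with $\mu(N_e)=P$. It is invariant under $h\to1-h$ combined with the exchange of the lattices [6, 16]. Hence $\tanh\lambda\,\phi^1(L_z)=\mu(h(z))$ averages to $\frac12$ over the two sites and two dual sites of an edge, and is at most $\frac12$ at a site.

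We need a finite version of the coupling. Close all edges outside a finite set and give the infinite dual cluster height 1. Fix $h=0$ on a set $\mathcal Z$ of sites that are always adjacent to that cluster. The outer loop of a cluster meeting $\mathcal Z$ then has weight $e^{-\lambda}$ instead of $\sqrt Q$. So $\omega$ has the FK law $\psi$ in which these clusters have weight $e^{-\lambda}\sqrt Q\in[1,Q]$. This law satisfies FKG and dominates the free law.

Call $z$ *enclosed* if it lies inside one of those outer loops, and omit those loops from $L_z$. Then
$$\mathbb Eh(z)=\psi(z\text{ is not enclosed})+\tanh\lambda\;\psi(L_z).\tag{10}$$
The same formula holds if some edges are conditioned to be open.

**Walls.** Given $h$, assign to each edge a state $s_e\in\{0,\frac12,1\}$. A flat edge takes these values with probabilities $1/w$, $(w-2)/w$, $1/w$. Any other edge has $s_e=1$ if its site heights agree, and $s_e=0$ otherwise.

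Edges with $s\ge\frac12$ are *links*, and dual edges with $s\le\frac12$ are *dual links*. Edges with $s=1$ and dual edges with $s=0$ are *primal* and *dual walls*. Thus dual walls block links, and primal walls block dual links.

Heights are constant along links and dual links. Given $s$, the signs $(-1)^{h(x)/2}$ and $(-1)^{(h(y)-1)/2}$ are independent and symmetric on the finite clusters. Their product at a corner is $h(y)-h(x)$. The law of $s$ has a factor $w-2$ for each edge in state $\frac12$ and a factor 2 for each cluster of links or dual links. This is the Ashkin–Teller random-cluster model [16, 17]. It is monotone in $s$, and wall circuits screen their interiors.

Under $\mu$, infinite link clusters have height 0 and infinite dual link clusters have height 1. Hence, for a corner $(x,y)$,
$$P=\mu(x\leftrightarrow\infty\text{ by links},\ y\leftrightarrow\infty\text{ by dual links}).\tag{11}$$
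Equivalently, no wall circuit surrounds the corner.

Walls satisfy (R). The worst case for a primal wall is $s=0$ outside a rectangle, with exterior height 1. The heights are then dominated by those of the free FK measure, because the latter has additional boundary factors that increase with $h$. Under the free FK measure, with probability at least $c$, two loops surround the middle segment of the rectangle and the outermost two both step down. So with probability at least $c$ a circuit of dual sites with $h\le-1$ surrounds that segment. A primal wall must separate this circuit from the exterior. Dual walls follow by symmetry.

Let $G(r)$ be the $\mu$-probability that no wall circuit surrounds $\Lambda_r$. This is the probability that $\Lambda_r$ meets an unbounded curve avoiding the walls, so $G(2r)\le CG(r)$ and $G(r)\le Cr^2P$.

For $R=C\xi$ with $C$ large, Eq. (5) shows that sites of height 0 cross $\Lambda_R$ in each direction with probability at least $0.99$. If a dual wall surrounds $\Lambda_R$, reversing all site signs in $\Lambda_R$ preserves the conditional law. A vertical crossing of negative signs excludes a horizontal crossing at height 0. Such a wall therefore has probability at most $0.02$, and the same holds for primal walls. Eq. (6) now gives
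$$G(r)\ge c\,(r/\xi)^{1-\varepsilon}.\tag{12}$$

**Attachment to a path of links.** A path of links is not an extremal boundary condition, so the next estimate does not follow from (R).

*There is $\delta>0$ with the following property. Let $\gamma$ be a simple path with its endpoints outside $\Lambda_d(x)$, where $C\le d=O(\xi)$ and the site $x$ is at distance $\delta d$ from $\gamma$. Let $F$ be the component of $\Lambda_d(x)\setminus\gamma$ containing $x$. Condition $\gamma$ to consist of links, and fix all edges that are neither inside $F$ nor on its border with $\gamma$. Then, with probability at least $1/4$, the link cluster of $\gamma$ in $F\cup\gamma$ contains or surrounds $x$.*

The event is increasing. We may thus set $s=\frac12$ on the edges of $\gamma$ that do not border $F$, and $s=0$ on all other fixed edges. Give $\gamma$ height 0 and the exterior dual sites height 1.

If the event fails, the outermost link cluster containing or surrounding $x$ is bounded by a dual wall at height 1. Reflection inside this wall gives $\mathbb E[h(x)\mid s]=1$. If the event holds, that conditional mean is 0 or 1. So the failure probability is at most $\mathbb Eh(x)$.

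Compare with the coupling of Eq. (10), taking $\mathcal Z$ to be the sites of $\gamma$ and forcing open its edges that border $F$. On such an edge, the inner dual heights $1$ and $-1$ now have weights in the ratio $e^{\lambda/2}:1$ instead of $(w-1):1$. Since $e^{\lambda/2}\ge w-1$, this factor increases with $h$. So do the factors from the closed edges. By FKG, $\mathbb Eh(x)$ is therefore at most the right side of Eq. (10).

The dual configuration in $F$ is dominated by the dual-wired box, since it has no edges across $\gamma$. Every loop counted in $L_x$ separates $x$ from $\gamma$, and so passes within $2\delta d$ of $x$. If $x$ is not enclosed, the outermost such loop forces a dual path in $F$ from $\Lambda_{2\delta d}(x)$ to distance $d$. This has probability at most $C\delta^c$ by (R).

The loops around $x$ that leave $\Lambda_{\delta d/4}(x)$ have bounded mean number by (M3). The others are controlled by Eq. (7). Thus
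$$\mathbb Eh(x)\le C\delta^c+\tanh\lambda\,(\phi^1(L_x)+C)\le C\delta^c+\tfrac12+C\lambda\le\tfrac34$$
for small $\delta$ and $\lambda$, which proves the estimate.

**Two arms.** Let $A(r)$ be the $\mu$-probability that the two ends of a corner at the origin reach distance $r$, one by links and the other by dual links. We show that
$$A(r)\le CP\,(\xi/r)^{1-\varepsilon}.\tag{13}$$
We use Kesten's separation of arms [9], with the attachment estimate in place of the usual Markov property.

Fix a small $\theta>0$. Along each side of $\Lambda_r$, inside the box, take a rectangle $T$ of depth $\delta_0r$. For small $\delta_0$, with probability at least $1-\theta$, wall circuits of both kinds cut off the four vertices of the box at distances between $3\delta_0r$ and $r/8$. Every arm then ends by crossing some $T$ far from its ends.

Suppose that the side is the top one. Let $\gamma$ be the leftmost crossing of one of the link clusters of $T$, with endpoint $z$ on the top. Finding $\gamma$ reveals only which edges on it or to its left are links.

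For $d=100^{-i}\delta_0r$, $i\ge1$, place on top of the box a rectangle $S$ of height $d$ and width $4d$. Choose its position to be a multiple of $d$, at a distance between $d$ and $2d$ to the right of $z$. Say that $\gamma$ is *extended through $S$* if links in $T\cup S$ join it to the top of $S$.

Slide a square of half-side $\delta d/4$ clockwise along the sup-norm circle about $z$ through the middle of $S$, starting above $S$, until it touches $\gamma$. Let $x$ be its centre. The component of $\Lambda_{d/4}(x)\setminus\gamma$ containing $x$ lies in the union of $S$ and the part of $T$ to the right of $\gamma$. The attachment estimate applies there.

By (R) and FKG, at a further constant cost we also obtain a circuit of links around $x$ and a path from it to the top of $S$, both in the region swept by the square. A cluster of $\gamma$ that contains or surrounds $x$ must meet this circuit or this path. Hence $\gamma$ is extended through $S$ with conditional probability at least $c$.

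The regions used for different $i$ are disjoint, and the bound holds whatever happens in the others. Use a large but bounded number of values of $i$, and apply (M3). With probability at least $1-C\theta$, every crossing cluster of links or dual links away from the vertices of the box is then extended through two rectangles of different sizes. This holds for any configuration outside $\Lambda_{3r/2}\setminus\Lambda_{r/2}$.

The two sizes differ by a factor of at least 100. So among the four pairings of a rectangle for the link arm with a rectangle for the dual arm, one pair is separated by at least the smallest size used.

Let $I(r)$ be the event that the two arms from the origin reach the far sides of such a separated pair. Each arm may use only $\Lambda_r$ and its own rectangle. Define $O(r)$ in the same way for two arms from infinity, with the rectangles inside the box. The same proof applies to these arms, and we obtain
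$$A(r)\le\mu(I(r))+C\theta A(r/2),\qquad G(r)\le\mu(O(r))+C\theta G(2r).$$
For small $\theta$ the second inequality gives $\mu(O(r))\ge G(r)/2$.

By (M1), $I(r)$ and $O(8r)$ are independent up to a constant factor. There are boundedly many choices of rectangles, so we may fix the most likely one. Join the two link rectangles by one corridor and the two dual rectangles by a disjoint corridor.

Condition on everything outside the first corridor. Then (R) and FKG supply, at constant cost, a path of links that meets both link arms. Do the same with dual links in the second corridor. Eq. (11) gives $P\ge c_\theta\,\mu(I(r))\mu(O(8r))$, and therefore
$$A(r)G(8r)\le C_\theta P+C\theta\,A(r/2)G(4r).$$
For bounded $r$ the left side is at most a constant times $P$. Taking $C\theta\le\frac12$, iterating, and using Eq. (12) proves Eq. (13).

**From arms to the energy.** We use two finite measures on $\Lambda_r(e)$. One is the free measure, $\mathcal Z=\emptyset$. The other is the *flat* measure, in which $\mathcal Z$ consists of all sites incident to an outside edge.

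In both cases the boundary acts on the signs of each lattice as a field of one sign. The law of $s$ away from the boundary is then the same monotone model as before. The mean of $h(y)-h(x)$ vanishes unless both arms reach the boundary, so (M1) gives $|\mathbb EN_e|\le CA(r/4)$ for both measures.

We first derive a rough bound. Put $\varsigma(x,y)=1$ if the loop through the corner surrounds $y$, and $-1$ if it surrounds $x$. The value is 1 exactly when the cluster of $x$ has a circuit around $y$, so $\varsigma$ is increasing. Also $\mathbb E[h(y)-h(x)\mid\omega]=\varsigma\tanh\lambda$.

Couple the free and wired measures monotonically, sampling $e$ last. If they differ at $e$, then $e$ lies on an open circuit in the wired sample, while its ends are disconnected in the free sample. The circuit surrounds one dual site of $e$. Two distinct clusters adjacent to that dual site cannot both surround it, so $\varsigma$ increases at one of the corners of $e$. By duality the mean of $\sum\varsigma$ over these corners has opposite values in the two measures. Hence
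$$u(r)\le C\lambda^{-1}A(r/4).\tag{14}$$

This loses a factor $\lambda^{-2}$, which we now recover for large $r$. The flat measure $\psi$ is invariant under the quarter turn about $e$ combined with $h\to1-h$. So $\mathbb ED_e=0$, and Eq. (9) gives $\psi(\omega_e)-\frac12\le C\lambda A(r/4)$.

The same symmetry shows that $\mathbb Eh(z)$ averages to $\frac12$ over the two sites and two dual sites $z$ of $e$, exactly as under $\mu$. Subtract these two identities and use Eqs. (7) and (10). The probability that $z$ is not enclosed is then at most $C\lambda(1+\ln(\xi/r))$.

Let $\vartheta$ be the $\psi$-probability that no open circuit of $\Lambda_r(e)$ surrounds $\Lambda_{r/4}(e)$. In that event a dual path joins $\Lambda_{r/4}(e)$ to the exterior. Adding a dual circuit around $\Lambda_{r/4}(e)$ leaves $z$ unenclosed. So (R) and FKG give $\vartheta\le C\lambda(1+\ln(\xi/r))$. Conditioning on the outermost open circuit when there is one, we find
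$$(1-\vartheta)u(r)-\vartheta u(r/4)\le\psi(\omega_e)-\tfrac12\le C\lambda A(r/4).\tag{15}$$

Since $\lambda\ln\xi$ is bounded, there is $\kappa>0$ such that $\vartheta\le1/10$ for $r\ge\xi^{1-\kappa}$. For smaller $r$ we have $\lambda^{-2}\le C(\xi/r)^{\varepsilon/2}$. Let $U$ be the maximum of $m^{-1}u(r)(r/\xi)^{1-\varepsilon/2}$ over $r\le\xi$. Recall that $\lambda P\asymp m$. Using Eqs. (13) and (14) in the lower range and Eqs. (13) and (15) in the upper range, we get $U\le C+\frac49U$. This proves Eq. (8), after renaming $\varepsilon$.

## 4 Series

Let $\ell$ be the least power of 2 that is at least $\max(\xi,1)$. A *cell* is a dyadic square, and a *block* is a cell of side $\ell$. A cell $\Gamma$ of *level* $j$ has side $\rho\ell$, with $\rho=2^j$. We write $3\Gamma$ for the concentric square three times as large. The scaled observable is the vector
$$X_\Lambda=\Big(\frac1{\ell^2m}\sum_{e\in\Lambda}(\omega_e-\tfrac12),\ \frac1{\ell^2M}\sum_{x\in\Lambda}(\eta_x-\tfrac1Q)\Big).$$

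We construct all finite-volume measures on one probability space. Attach independent Poisson clocks with uniform marks to the edges, and run the heat-bath dynamics from the infinite past [18]. For each finite region and boundary condition this gives an exact sample that depends only on the labels in the region. The samples are increasing in the marks, and are ordered under inclusion of regions and comparison of boundary conditions.

Give each site a random priority and a random bit of mean $1/Q$. A finite cluster takes the bit of its site of least priority, and a cluster joined to a wired boundary takes the value 1. This defines $\eta$.

Let $\hat X_\Gamma$ be $X_\Gamma$ evaluated in the sample on $3\Gamma$, wired in the ordered phase and free in the disordered phase. As in the finite-lattice method, we subtract the contribution of the smaller lattices:
$$Z_\Gamma=\hat X_\Gamma-\sum_{\Gamma'\text{ child of }\Gamma}\hat X_{\Gamma'} .$$
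For a block we set $Z_\Gamma=\hat X_\Gamma$. The variable $Z_\Gamma$ depends only on the labels in $3\Gamma$. We claim that
$$\mathbb Ee^{c|Z_\Gamma|}\le e^{C\rho^2},\qquad \mathbb E|Z_\Gamma|\le Ce^{-c\rho}.\tag{16}$$

**The first bound.** For a cell $b$ of side $r\le\ell$ put $V(r)=(r/\ell)^{1+\varepsilon}$. Let $Y_b$ be either the first component of $X_b$, or $(\ell^2M)^{-1}$ times the number of sites of $b$ connected to distance $r/2$. For $r=1$ we count every site.

In both cases $Y_b$ is increasing and is at most the sum of the same quantities over smaller cells that tile $b$. Eq. (8) gives $|\mathbb EY_b|\le CV(r)$ for every boundary condition on $3b$. We show that, for a suitable constant $B$,
$$\mathbb E\exp\big(|Y_b|/BV(r)\big)\le4\tag{17}$$
for every such boundary condition. For bounded $r$ this follows from Eq. (1).

Assume Eq. (17) for side $r$, and take a cell of side $kr$. Its $Y$ is at most the sum of $k^2$ variables $Y_b$, each evaluated in the wired sample on its own $3b$. These fall into boundedly many classes of independent variables. Hölder's inequality at $t=1/BV(kr)$ gives
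$$\ln\mathbb Ee^{tY}\le Ck^{1-\varepsilon}/B+Ck^{-2\varepsilon}.$$
The first term comes from the means and the second from the fluctuations. The right side is below $\ln2$ if first $k$ and then $B$ are chosen large. The lower tail of the bond sum is treated in the same way with free samples. This proves Eq. (17) by induction.

Now let $\Lambda$ be a union of $N$ blocks $b$, in a domain containing each $3b$. We deduce
$$\mathbb Ee^{c|X_\Lambda|}\le e^{CN}.\tag{18}$$
For the bond sum, and for the sites in clusters of diameter at least $\ell$, this follows from Eq. (17) and Hölder's inequality.

The smaller clusters contribute independent centred terms given $\omega$. Put $g(y)=\min(y,y^2)$, which is superadditive. A cluster of diameter in $[r,2r)$ meets at most nine cells of side $r$, and its sites are counted by their variables $Y_b$. Isolated sites are assigned to $r=1$. The conditional Laplace transform of the small-cluster part is thus at most
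$$\exp\Big(C\sum_{r<\ell}\ \sum_{b\text{ of side }r}g(|t|Y_b)\Big).$$

By Eq. (17), $\ln\mathbb Ee^{qg(|t|Y_b)}\le Cq\,t^2V(r)^2$ whenever $q\ge1$ and $q|t|V(r)\le c$. Dominate each $Y_b$ by its wired sample, and apply Hölder's inequality with exponents $C(\ell/r)^\varepsilon$. For small $|t|$, the logarithm of the Laplace transform is at most $CNt^2\sum_r(r/\ell)^{2\varepsilon}\le CNt^2$. This proves Eq. (18), and hence the first bound in Eq. (16).

**The second bound.** It suffices to treat large $\rho$ and one child $\Gamma'$. Denote the two ordered samples on $3\Gamma$ and $3\Gamma'$ by $\omega\le\omega'$.

Consider three increasing functions:

- the number of open edges in $\Gamma'$;
- the number $\mathcal I$ of sites of $\Gamma'$ in the cluster of the wired boundary, taken to be zero in the disordered phase;
- the number $\mathcal T$ of connected pairs of sites in the doubled square $2\Gamma'$.

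By Eq. (5), the two laws admit another coupling in which, except with probability $Ce^{-c\rho}$, they agree inside a common screening circuit around $2\Gamma'$. In the ordered phase we can also require this circuit to be joined to the boundary in both samples. The three functions then agree.

After centring the first one and scaling them by $\ell^2m$, $\ell^2M$ and $(\ell^2M)^2$, their second moments are polynomial in $\rho$. This follows from Eq. (18), since $\mathcal T$ is at most a constant times the conditional second moment of $\sum_{x\in2\Gamma'}(\eta_x-1/Q)$. By the Schwarz inequality, the scaled means differ by at most $Ce^{-c\rho}$ between the two laws. By monotonicity, the same bound holds for the mean absolute differences in our original coupling. This settles the bond sum.

For the magnetization, the sites that join the wired boundary only in $\omega'$ number $\mathcal I(\omega')-\mathcal I(\omega)$. The finite clusters of $\omega'$ contribute independent centred terms to the difference of the two sums.

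Let $\mathcal C(x)\subset\mathcal C'(x)$ be the clusters of $x$ in the two samples. They take their bits from different sites with probability $1-|\mathcal C(x)|/|\mathcal C'(x)|$. The total conditional variance is therefore at most
$$\sum_{x\in\Gamma':\ \mathcal C'(x)\text{ finite}}\big(|\mathcal C'(x)|-|\mathcal C(x)|\big).$$
This is at most $\mathcal T(\omega')-\mathcal T(\omega)$ unless one of these clusters leaves $2\Gamma'$. That event has probability at most $Ce^{-c\rho}$, and the Schwarz inequality disposes of it. This proves the second bound in Eq. (16).

The same argument shows that $\hat X_\Gamma$ differs from the infinite-volume $X_\Gamma$ by $O(e^{-c\rho})$ in each fixed moment.

**The expansion.** We combine the dynamical coupling with a cluster expansion, as Ott did in the one-phase region [19]. We truncate it in the manner of Isakov [8]. Fix $J$, put $R=2^J$, and let $t\in\mathbb C^2$ satisfy $|t|\le c_0/R$.

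Expand $\mathbb E\exp(t\cdot\sum Z_\Gamma)$, with the sum over cells of level at most $J$, in products of the factors $e^{t\cdot Z_\Gamma}-1$. Call two cells adjacent if their tripled squares meet. Non-adjacent families are independent, so we obtain a polymer gas whose polymers are connected sets of cells.

The cells of one level fall into 49 classes without adjacent pairs. Apply Hölder's inequality with the exponents
$$q_j=200\min(j+1,\,J-j+1)^2,$$
which satisfy $\sum_j49/q_j<1$. The weight of a polymer is then bounded by the product over its cells of $z_\Gamma=\|e^{t\cdot Z_\Gamma}-1\|_{q_j}$.

Interpolating between the two bounds in Eq. (16) gives $\|Z_\Gamma\|_{2q_j}\le C(\rho^2+q_j)e^{-c\rho/q_j}$. The first bound also gives $\|e^{|t||Z_\Gamma|}\|_{2q_j}\le e^{C|t|\rho^2}$. Since $\rho q_j\le CR$ and $q_j\le200(j+1)^2$, we obtain for small $c_0$
$$z_\Gamma\le C|t|\,e^{-c_1\rho/q_j}.$$

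Put $v(\Gamma)=B'|t|\rho^2$ and $d(\Gamma)=c_1\rho/4q_j$. A cell $\Gamma$ is adjacent to at most $C\rho^2$ cells of each level. Choosing first $B'$ large and then $c_0$ small, we get
$$\sum_{\Gamma'\text{ adjacent to }\Gamma}z_{\Gamma'}\,e^{2v(\Gamma')+d(\Gamma')}\le v(\Gamma).$$
Summation over trees turns this into the Kotecký–Preiss condition [20]. Thus the cluster expansion converges. The clusters touching a given block have total absolute weight at most $C$, even after multiplication by $e^{\sum d(\Gamma)}$.

The resulting logarithm per block, $f_J(t)$, is analytic and bounded for $|t|\le c_0/R$. A cluster containing a cell of level $J$ has $\sum d\ge cR$. Hence
$$|f_J(t)-f_{J-1}(t)|\le Ce^{-cR},\qquad |t|\le c_0/R .\tag{19}$$

Let $f_{a,b}$ be the coefficient of $t_1^at_2^b$ in the formal sum $f_0+\sum_{J\ge1}(f_J-f_{J-1})$. Cauchy's estimate gives
$$|f_{a,b}|\le\sum_{R=1,2,4,\dots}C\,(CR)^ne^{-cR}\le C^nn!\,.\tag{20}$$

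The sum of $Z$ over all cells inside $\Gamma$ is $\hat X_\Gamma$. At a fixed order and largest level, the clusters have bounded diameter, so those near the boundary of $\Gamma$ are negligible as $\Gamma$ grows. The sum over levels is dominated as in Eq. (20). The limits defining the cumulants therefore exist along dyadic squares, and for $n\ge2$
$$K_{a,b}=a!\,b!\;\ell^{-2}(\ell^2m)^a(\ell^2M)^bf_{a,b}.\tag{21}$$
Eqs. (1), (20) and (21) prove Eq. (2).

## 5 Analysis of the series

The lower bounds come from droplets of the opposite phase. Let $W$ be a square of $N\times N$ blocks. By (R) and FKG, a dual circuit surrounds $W$ near its boundary with probability at least $e^{-CN}$ under any boundary condition. The same is true of an open circuit. Condition on the outermost such circuit.

- In the ordered phase, a dual circuit lowers the mean of every $\omega_e$ in $W$ by at least $2m$. It also disconnects $W$ from infinity. Each component of $X_W$ thus has its mean lowered by at least $cN^2$.
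- In the disordered phase, an open circuit raises the mean of the first component by at least $cN^2$. It also creates one cluster that contains on average at least $M|W|$ sites of $W$.

For $N=1$ these statements show that each component of $X_W$ has variance at least $c$. The covariances of the $\omega_e$ are nonnegative, and so are those of the $\eta_x$. Hence the variance per block is at least $c$, and Eq. (3) follows.

In the disordered phase the third magnetization cumulant is $(Q-1)(Q-2)Q^{-3}$ times the sum per site of the cubes of the cluster sizes. The same droplet therefore gives $K_{0,3}\asymp\xi^{29/8}$ in that phase.

To prove Eq. (4), take one component of $X$ and write $f_k$ for its coefficients in Eq. (20). Let $\zeta$ be small and $H$ large, and let $N$ be the even integer nearest to $Hn$. Suppose that
$$|f_k|\le\zeta^kk!\qquad\text{for all }n\le k\le N.\tag{22}$$

Take $R=2^J$ between $H'N$ and $2H'N$, where $H'$ is a large constant. Make the labels periodic with period $D=J^2R$ blocks. Let $X$ be the sum of $\hat X_\Gamma$ over the cells of level $J$ on this torus, and write
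$$\ln\mathbb Ee^{t(X-\mathbb EX)}=D^2\sum_{k\ge2}g_kt^k .$$

The expansion of section 4 applies on the torus. A cluster of diameter at least $D/2$ has $\sum d\ge cR$, and the smaller clusters have the same weights as in the plane. Together with Eq. (19), this gives
$$|g_k-f_k|\le C^kk!\,e^{-cR}.$$
Hence $|g_k|\le C^kk!$ for all $k$. For large $H'$ we also have $|g_k|\le(2\zeta)^kk!$ for $n\le k\le N$.

Put $\tau=1/4\zeta N$, and choose $H$ so large that $Cn\tau\le\frac12$. Then
$$D^2\sum_{k=2}^N|g_k|\tau^k\le CD^2\tau^2+D^22^{1-n}=o(N).$$
Extracting the coefficient of $t^N$ from the exponential gives
$$\mathbb E(X-\mathbb EX)^N\le N!\,\tau^{-N}e^{o(N)}\le(4\zeta N^2)^Ne^{o(N)}.\tag{23}$$

On the other hand, place a droplet of side $N$ blocks in one cell of level $J$. For the bond sum, and for the ordered magnetization averaged over the bits, $X$ is increasing in the edge marks. The droplet event is monotone in these marks, and the laws of the samples do not depend on the clocks. By Harris's inequality, conditioning on the droplet moves all terms outside $W$ in the same direction as those inside. The mean of $X$ is thus shifted by at least $cN^2$.

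For the disordered magnetization, condition on the bond samples and the priorities. Then $X$ is a combination of independent centred bits with nonnegative coefficients. One coefficient is at least the scaled size of the droplet cluster. In every case Jensen's inequality gives
$$\mathbb E(X-\mathbb EX)^N\ge e^{-CN}(cN^2)^N .$$
For small $\zeta$ and large $n$ this contradicts Eq. (23). So Eq. (22) fails, and Eq. (21) gives Eq. (4). This completes the proof of the theorem.

Finally we compare with the series results. The exponents in Eqs. (2)–(4) are those proposed in [2, 3]. Eq. (4) shows that an ansatz whose amplitudes grow only like $n!$ cannot hold at large order.

The estimates leading to Eq. (18) also show that the variance per site in a square of side $r\le\xi$ is at most $C(r/\xi)^{2\varepsilon}$ times its full value. The specific heat and susceptibility are thus built up at the scale $\xi$. The largest square lattice used in [1] was $10\times10$, whereas $\xi$ is about 2500 at $Q=5$ [3]. This is consistent with the slow convergence of the low-temperature estimates for small $Q$. Our constants are not explicit, so the theorem does not replace numerical estimates at a given $Q$.

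## 6 Summary

We proved the conjectured scaling laws for the energy and magnetization cumulants of the square lattice Potts model as upper bounds at every order, including the mixed cumulants. The bounds hold in both phases, uniformly as $Q\to4_+$, and their $(n!)^2$ growth is optimal.

Matching lower bounds hold for the susceptibility, the specific heat, the third magnetization cumulant of the disordered phase, and some order in every window $[n,Cn]$ with $n$ large. Lower bounds at the remaining individual orders and the existence of limiting amplitudes remain open.
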